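\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\T}{\mathsf T}
\newcommand{\PM}{\{-1,+1\}}

\begin{document}

\title[Mutually touching cylinders]{Mutually touching cylinders: exactly ten with smooth cross-sections, and polynomially many in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest number of pairwise touching infinite cylinders in $\R^3$ with smooth convex cross-sections is ten. The upper bound was known for circular cylinders. We reduce the general case to the same finite computation, and we give an explicit family of ten. The bound seven for congruent circular cylinders extends to every smooth norm. For circular cylinders of arbitrary radii in $\R^d$ we prove the bound $O(d^{12})$. Earlier bounds were exponential in $d$, even for equal radii.
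\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex body is \emph{smooth} if it has only one supporting hyperplane at each boundary point. A \emph{smooth cylinder} in $\R^3$ is a set $D+\R u$, where $u\ne0$ and $D$ is a smooth convex body in the plane $u^\perp$. A \emph{circular cylinder} in $\R^d$ is the set of points within distance $r>0$ of a line. Two convex sets \emph{touch} if they have a common point but no common interior point.

\begin{theorem}\label{thm:ten}
The largest number of pairwise touching smooth cylinders in $\R^3$ is ten.
\end{theorem}

\begin{theorem}\label{thm:seven}
Let $K\subset\R^3$ be a smooth convex body. At most seven cylinders of the form $\ell+K$, with $\ell$ a line, can touch pairwise.
\end{theorem}

\begin{theorem}\label{thm:poly}
A family of pairwise touching circular cylinders of arbitrary radii in $\R^d$ has $O(d^{12})$ members.
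\end{theorem}

The cross-sections in Theorem~\ref{thm:ten} may all be different. Without smoothness there is no bound at all (Remark~\ref{rem:smooth}). We do not settle the following two questions. The first is \cite[Question~1.3]{KLMRS26}.

\begin{question}\label{question}
Can the ten cylinders in Theorem~\ref{thm:ten} be circular? Does Theorem~\ref{thm:poly} hold with the bound $O(d)$?
\end{question}

Littlewood \cite{Lit68} asked whether seven congruent circular cylinders can touch pairwise. Boz\'oki, Lee, and R\'onyai \cite{BLR15} showed that they can, so the constant in Theorem~\ref{thm:seven} is best possible. The upper bounds $24$, $18$, $10$, and $9$ were obtained in \cite{Bez05}, \cite{Koi25}, \cite{DKL25}, and \cite{Hof26}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS26} reached seven, and proved the bound ten for circular cylinders of arbitrary radii. Nine such cylinders have been found numerically \cite{PC13,GGTW25}. Theorem~\ref{thm:ten} was predicted by Pikhitsa and Pikhitsa \cite{PP19}, who gave a heuristic argument for the upper bound and numerical examples of ten elliptic cylinders. In $\R^d$, Dillon, Koizumi, and Luo \cite{DKL25} constructed $2d-2$ pairwise touching congruent cylinders. Solymosi and Zahl \cite{SZ25} proved the upper bounds $4d\cdot7^{2d-3}$ for equal radii and $20(d+1)\cdot7^{2d-2}$ for arbitrary radii.

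The upper bounds in $\R^3$ follow the plan of \cite{KLMRS26}. That paper combines the signs of pairs of cylinders, introduced in \cite{PC13}, with signs of triples. It derives constraints on them from the triangle inequality, and shows by computer that the constraints cannot be met. In Sections~\ref{sec:lines}--\ref{sec:patterns} we derive the same constraints from support functions, and then quote the computation. In Section~\ref{sec:ten} we construct ten cylinders from integer data that can be checked by hand. In particular, a proof of the bound nine for circular cylinders would have to use more than convexity and smoothness.

Theorem~\ref{thm:poly} is proved in Sections~\ref{sec:isotropic} and~\ref{sec:count}, without a computer. As in H\"ofer \cite{Hof26} (see also Li \cite{Li26}), the cylinders become vectors that span a totally isotropic subspace. As in \cite{SZ25}, we count the components of an algebraic set on which the direction is locally constant. The bounds of \cite{SZ25} are exponential because a cylinder depends on about $2d$ parameters. The new step is to recover the members of a touching family from four parameters. Isotropy turns each member into a null vector of a matrix of size $O(d^2)$. Derivatives of the determinant then give a point on its axis, and this point determines the cylinder.

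\section{Cylinders and support functions}\label{sec:lines}

We write $[x\,y\,z]=x\cdot(y\times z)$. The \emph{support function} of a cylinder $C$ with direction $u$ is $h(y)=\max_{x\in C}x\cdot y$, defined for $y\in u^\perp$. It is positively homogeneous and subadditive. If $C$ is smooth, then
\begin{equation}\label{eq:strict}
h(y+y')<h(y)+h(y')\qquad\text{for linearly independent }y,y'.
\end{equation}
Indeed, in the case of equality a point that maximizes $x\cdot(y+y')$ also maximizes $x\cdot y$ and $x\cdot y'$, so it lies on two supporting planes. The same applies to the support function of a smooth convex body. We call a positively homogeneous subadditive function \emph{strictly sublinear} if it satisfies \eqref{eq:strict}.

\begin{lemma}\label{lem:intervals}
Let $C,C'$ be smooth cylinders with non-parallel directions, both perpendicular to $y\ne0$. Then $C$ and $C'$ touch if and only if the intervals $y\cdot C$ and $y\cdot C'$ touch. The directions of three pairwise touching, pairwise non-parallel smooth cylinders are linearly independent.
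\end{lemma}

\begin{proof}
Two non-parallel lines in a plane $y\cdot x=t$ meet. So the cylinders meet exactly when the intervals do, and the same holds for their interiors. The second claim follows, because three intervals of positive length cannot touch pairwise.
\end{proof}

\begin{lemma}\label{lem:discs}
Let $D_1,\dots,D_q$ be pairwise touching smooth convex bodies in the plane, $q\ge2$. Then $q\le4$, and at most $4-q$ lines support all of them from the same side.
\end{lemma}

\begin{proof}
A smooth convex body has density at least $\frac12$ at each of its points. So no point lies in three of the $D_i$. Choose an interior point of each $D_i$ and a contact point of each pair. The segments from the interior points to the contact points form a plane drawing of the complete graph $K_q$.

Now take $t\le3$ lines as in the statement. They meet the convex hull $F$ of the $D_i$ in $t$ boundary segments. These segments are disjoint. A common point would be an extreme point of $F$, hence a point of some $D_i$ with two supporting lines. Put a new vertex just outside each segment, and join it to the interior point of every $D_i$ through a point where $D_i$ meets the segment. Join the new vertices to each other by arcs around $F$. This is a plane drawing of $K_{q+t}$, so $q+t\le4$. In particular $t=3$ is impossible.
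\end{proof}

The next lemma extends \cite[Lemma~2.4]{KLMRS26}.

\begin{lemma}\label{lem:parallel}
If smooth cylinders touch pairwise and two of them are parallel, then there are at most six of them.
\end{lemma}

\begin{proof}
Take a largest set of mutually parallel members, say $q\ge2$ of them, and project along their direction. They become bodies $D_1,\dots,D_q$ as in Lemma~\ref{lem:discs}. Every other member becomes a strip of positive width that touches all $D_i$. Since the $D_i$ touch each other, they lie on one side of the strip. So one edge of the strip is among the at most $4-q$ lines of Lemma~\ref{lem:discs}. Two members that give the same line have a common supporting plane and lie on the same side of it. By Lemma~\ref{lem:intervals} they are parallel. Hence there are at most $q+(4-q)q\le6$ members.
\end{proof}

\begin{remark}\label{rem:smooth}
Any number of infinite triangular prisms can touch pairwise. Put $u(t)=(1,t,t^2)$ and consider the half-planes $\R u(t)+\R_{\ge0}u'(t)$. For $s\ne t$ their planes meet in the line spanned by
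$$u(s)+\tfrac{t-s}2\,u'(s)=u(t)+\tfrac{s-t}2\,u'(t).$$
The two coefficients have opposite signs, so the half-planes share only the origin. By compactness of the unit sphere, this remains true when finitely many of them are widened to sufficiently thin wedges with the same edges. Cut each wedge down to a prism that contains its edge.
\end{remark}

\section{Signs and inequalities}\label{sec:signs}

In this section $C_1,\dots,C_n$ are pairwise touching smooth cylinders and $n\ge7$. Let $u_i$ be a direction vector of $C_i$, of any length, and let $h_i$ be its support function. By Lemmas~\ref{lem:parallel} and~\ref{lem:intervals}, any three $u_i$ are linearly independent. Put $\chi(i,j,k)=\sgn[u_i\,u_j\,u_k]$. By Lemma~\ref{lem:intervals}, a plane parallel to $u_i$ and $u_j$ supports and separates $C_i$ and $C_j$. Define $\sigma_{ij}\in\PM$ by requiring that its normal
$$n_{ij}=\sigma_{ij}\,u_j\times u_i$$
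point from $C_i$ to $C_j$. Then $n_{ji}=-n_{ij}$, $\sigma_{ji}=\sigma_{ij}$, and
\begin{equation}\label{eq:touch}
h_i(n_{ij})+h_j(n_{ji})=0 .
\end{equation}
Replacing $u_i$ by $-u_i$ negates the values of $\sigma$ and $\chi$ that involve $i$. We call this operation on signs the \emph{reorientation} of $i$. A \emph{dependence} is a nonzero $c\in\R^n$ with $\sum_ic_iu_i=0$. It has at least four nonzero entries.

\begin{lemma}\label{lem:row}
Let $c,c'$ be dependences, $c'_j\ne0$, and $g\in\PM$. Suppose that $\sigma_{ij}\sgn(c_ic'_j)=g$ for at most one $i\ne j$. Then for every strictly sublinear $h$ on $u_j^\perp$, the sum $\sum_{i\ne j}\sigma_{ij}c_ic'_j\,h(n_{ji})$ has the sign $-g$.
\end{lemma}

\begin{proof}
Put $t_i=-g\,\sigma_{ij}c_ic'_j$ for $i\ne j$. At least three $t_i$ are nonzero, and at most one is negative. The vectors $n_{ji}$ are pairwise independent, and $\sum_it_in_{ji}=-gc'_j\sum_ic_i\,u_i\times u_j=0$. If no $t_i$ is negative, then $\sum_it_ih(n_{ji})>h(0)=0$ by \eqref{eq:strict}. If $t_k<0$, then $\sum_{i\ne k}t_ih(n_{ji})>h(-t_kn_{jk})=-t_kh(n_{jk})$. In both cases $\sum_it_ih(n_{ji})>0$.
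\end{proof}

Suppose for a moment that $C_i=p_i+\R u_i+K$ for one smooth convex body $K$ with support function $h_K$. Then $\|y\|=h_K(y)+h_K(-y)$ is a strictly sublinear norm. Put $S_{ij}=\|u_i\times u_j\|$. Since $h_i(y)=p_i\cdot y+h_K(y)$, equation \eqref{eq:touch} says that $\sigma_{ij}S_{ij}=(p_i-p_j)\cdot(u_i\times u_j)$. Therefore
\begin{equation}\label{eq:sum}
\sum_{i\ne j}c_ic'_j\,\sigma_{ij}S_{ij}=0\qquad\text{for all dependences }c,c'.
\end{equation}

\begin{lemma}\label{lem:two}
Let $c,c'$ be dependences and $g\in\PM$. Assume that $c=c'$, or that all $C_i$ have the form $\ell_i+K$ for one smooth convex body $K$. Then there is a $j$ such that $\sigma_{ij}\sgn(c_ic'_j)=g$ for at least two $i\ne j$.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:row} applies to every $j$ with $c'_j\ne0$. If $c=c'$, use it with $h=h_j$ and sum over $j$. This gives $\sum_{i\ne j}\sigma_{ij}c_ic_jh_j(n_{ji})\ne0$. But the terms $(i,j)$ and $(j,i)$ cancel by \eqref{eq:touch}. In the other case use $h=\|\cdot\|$. Summing over $j$ contradicts \eqref{eq:sum}.
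\end{proof}

The last constraint is \cite[Lemma~3.7]{KLMRS26} for a general norm. We use the same linear combination as that paper.

\begin{lemma}\label{lem:five}
Let all $C_i$ have the form $\ell_i+K$ for one smooth convex body $K$. Then no five members, labelled $0,\dots,4$, satisfy
\begin{equation}\label{eq:five}
\begin{gathered}
\chi(0,1,2)=\chi(0,1,3)=\chi(0,1,4)=\chi(1,2,3)=\chi(1,2,4)=+1,\\
\chi(0,2,3)=\chi(0,3,4)=\chi(1,3,4)=-1,\\
\sigma_{01}=\sigma_{02}=\sigma_{04}=\sigma_{12}=\sigma_{13}=\sigma_{14}=\sigma_{23}=\sigma_{24}=-\sigma_{03}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Suppose they do, and expand $u_3,u_4$ in the basis $u_0,u_1,u_2$. By Cramer's rule, all coordinates of $u_3$ and the first and last coordinates of $u_4$ are positive. After multiplying the $u_i$ by positive numbers,
$$u_3=u_0+u_1+u_2,\qquad u_4=xu_0+yu_1+u_2,\qquad x>0.$$
Now $\chi(0,3,4)=\sgn(1-y)$ and $\chi(1,3,4)=\sgn(x-1)$. So $x<1<y$. Take $c=c'$ in \eqref{eq:sum} to be each of these two dependences:
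\begin{align*}
S_{01}+S_{02}+S_{12}+S_{03}-S_{13}-S_{23}&=0,\\
xyS_{01}+xS_{02}+yS_{12}-xS_{04}-yS_{14}-S_{24}&=0.
\end{align*}
Subtract the second equation from $y$ times the first:
$$yS_{03}+xS_{04}+y\big(S_{14}+(1-x)S_{01}-S_{13}\big)+\big(S_{24}+(y-x)S_{02}-yS_{23}\big)=0 .$$
The first two terms are positive. The other two are nonnegative, because $u_1\times u_3=u_1\times u_4+(1-x)\,u_1\times u_0$ and $y\,u_2\times u_3=u_2\times u_4+(y-x)\,u_2\times u_0$. This is impossible.
\end{proof}

\section{The upper bounds in three dimensions}\label{sec:patterns}

A \emph{sign pattern} on a finite ordered set consists of a symmetric function $\sigma$ on pairs and an alternating function $\chi$ on triples of distinct elements, both with values in $\PM$. For $I=\{i<j<k<l\}$ put
$$(\kappa^I_i,\kappa^I_j,\kappa^I_k,\kappa^I_l)=\big(\chi(j,k,l),\,-\chi(i,k,l),\,\chi(i,j,l),\,-\chi(i,j,k)\big).$$
The following properties are those of \cite[Definition~4.1]{KLMRS26}, with (P2) in an equivalent form.
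\begin{enumerate}[label=(P\arabic*)]
\item For distinct $a,i,j,k,l$, both signs occur among the three numbers $\chi(a,i,j)\chi(a,k,l)$, $-\chi(a,i,k)\chi(a,j,l)$, and $\chi(a,i,l)\chi(a,j,k)$.
\item For every four-element set $I$ and every $g\in\PM$, some $j\in I$ satisfies $\sigma_{ij}\kappa^I_i\kappa^I_j=g$ for at least two $i\in I\setminus\{j\}$.
\item For all four-element sets $I,J$ with $|I\cup J|\le5$ and every $g\in\PM$, some $j\in J$ satisfies $\sigma_{ij}\kappa^I_i\kappa^J_j=g$ for at least two $i\in I\setminus\{j\}$.
\item No five elements satisfy \eqref{eq:five}, however they are labelled and reoriented.
\end{enumerate}

We quote the following computer-assisted result.

\begin{theorem}[{\cite[Theorem~4.4]{KLMRS26}}]\label{thm:finite}
No sign pattern on eleven elements satisfies \textup{(P1)} and \textup{(P2)}. No sign pattern on eight elements satisfies \textup{(P1)--(P4)}.
\end{theorem}

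\begin{proof}[Proof of Theorem~\ref{thm:seven} and of the upper bound in Theorem~\ref{thm:ten}]
Consider the sign pattern of $n\ge7$ pairwise touching smooth cylinders. The three numbers in (P1) are the signs of the terms of a Grassmann--Pl\"ucker relation. These terms are nonzero and sum to zero, so (P1) holds. By Cramer's rule, $\kappa^I$ is the sign vector of a dependence with support $I$. So Lemma~\ref{lem:two} gives (P2), and Theorem~\ref{thm:finite} excludes $n=11$. If the cylinders have the form $\ell_i+K$, then Lemma~\ref{lem:two} also gives (P3). Lemma~\ref{lem:five} holds for every choice of the direction vectors, so it gives (P4). Then Theorem~\ref{thm:finite} excludes $n=8$.
\end{proof}

\section{Ten cylinders}\label{sec:ten}

We prescribe the ten directions and the $45$ separating planes. The labels are $o$ and $a_k,b_k,c_k$ with $k\in\mathbb Z/3$. The rotation $R(x_1,x_2,x_3)=(x_3,x_1,x_2)$ will be a symmetry. It acts on the labels by fixing $o$ and adding one to each subscript. Put
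$$u_o=(1,1,1),\qquad u_{a_k}=R^k(1,0,0),\qquad u_{b_k}=R^k(2,6,1),\qquad u_{c_k}=R^k(10,9,3).$$
Let $\sigma=-1$ on the fifteen pairs
$$\{o,b_k\},\quad\{b_k,b_{k+1}\},\quad\{a_k,c_k\},\quad\{a_k,b_{k+1}\},\quad\{b_k,c_{k+1}\},$$
and $\sigma=+1$ on all others. Put $n_{ij}=\sigma_{ij}\,u_j\times u_i$. Table~\ref{tab} lists numbers $H_{ij}$ for $i\in\{o,a_0,b_0,c_0\}$. Extend them to all $i$ by invariance under $R$. The table shows that $H_{ji}=-H_{ij}$. For example, $H_{b_1a_0}=H_{b_0a_2}=-68=-H_{a_0b_1}$. Define the prisms
$$F_i=\{x\in\R^3:\ n_{ij}\cdot x\le H_{ij}\text{ for all }j\ne i\}.$$

\begin{table}[ht]\centering\small
\begin{tabular}{ccrr@{\qquad\qquad}ccrr}
\toprule
\multicolumn{4}{l}{$i=o$,\quad $\varphi=(x_1-x_3,\,x_2-x_3)$}&\multicolumn{4}{l}{$i=a_0$,\quad $\varphi=(x_2,\,x_3)$}\\
$j$&$v_j$&$H_{ij}$&$\Delta_j$&$j$&$v_j$&$H_{ij}$&$\Delta_j$\\
\midrule
$a_0$&$(1,0)$&$10$&$224$& $a_1$&$(1,0)$&$0$&$2$\\
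$b_1$&$(5,4)$&$42$&$8$& $b_0$&$(6,1)$&$-11$&$8$\\
$c_0$&$(7,6)$&$60$&$14$& $c_1$&$(10,9)$&$-91$&$4$\\
$a_1$&$(0,1)$&$10$&$224$& $o$&$(1,1)$&$-10$&$5$\\
$b_2$&$(-4,1)$&$42$&$8$& $b_2$&$(1,2)$&$-14$&$3$\\
$c_1$&$(-6,1)$&$60$&$14$& $c_2$&$(3,10)$&$-55$&$13$\\
$a_2$&$(-1,-1)$&$10$&$224$& $a_2$&$(0,1)$&$0$&$225$\\
$b_0$&$(-1,-5)$&$42$&$8$& $c_0$&$(-9,-3)$&$240$&$132$\\
$c_2$&$(-1,-7)$&$60$&$14$& $b_1$&$(-2,-6)$&$68$&$1236$\\
\midrule
\multicolumn{4}{l}{$i=b_0$,\quad $\varphi=(x_1-2x_3,\,x_2-6x_3)$}&\multicolumn{4}{l}{$i=c_0$,\quad $\varphi=(3x_1-10x_3,\,x_2-3x_3)$}\\
$j$&$v_j$&$H_{ij}$&$\Delta_j$&$j$&$v_j$&$H_{ij}$&$\Delta_j$\\
\midrule
$a_0$&$(1,0)$&$11$&$219$& $b_2$&$(2,5)$&$500$&--\\
$c_1$&$(15,44)$&$-500$&$30$& $a_1$&$(0,1)$&$55$&$200$\\
$a_2$&$(2,6)$&$-68$&$8$& $b_0$&$(-4,3)$&$-185$&$90$\\
$b_1$&$(11,34)$&$-380$&$8$& $a_0$&$(-3,0)$&$-240$&$2205$\\
$o$&$(1,5)$&$-42$&$376$& $c_1$&$(-81,-17)$&$-7000$&$216720$\\
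$a_1$&$(0,1)$&$14$&$2$& $b_1$&$(-57,-16)$&$-800$&$780$\\
$b_2$&$(-2,11)$&$380$&$710$& $o$&$(-7,-2)$&$-60$&$42$\\
$c_2$&$(-11,-57)$&$800$&$188535$& $a_2$&$(-10,-3)$&$91$&$27$\\
$c_0$&$(4,-9)$&$185$&$252$& $c_2$&$(-73,-27)$&$7000$&--\\
\bottomrule
\end{tabular}
\medskip
\caption{The cross-section of $F_i$ is given by the nine inequalities $v_j\cdot z\le H_{ij}$.}\label{tab}
\end{table}

\begin{lemma}\label{lem:facets}
Each of the nine inequalities that define $F_i$ gives a two-dimensional face of $F_i$.
\end{lemma}

\begin{proof}
By symmetry we may take $i\in\{o,a_0,b_0,c_0\}$. The table gives a linear map $\varphi:\R^3\to\R^2$ with kernel $\R u_i$. Define $z\in\R^2$ by $u_i\times x=\varphi^\T z$. The map $x\mapsto z$ is onto and has kernel $\R u_i$. Since $n_{ij}\cdot x=\sigma_{ij}\,u_j\cdot(u_i\times x)$, the inequalities become $v_j\cdot z\le H_{ij}$ with $v_j=\sigma_{ij}\varphi(u_j)$.

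The table lists the $v_j$ counterclockwise. Let $j^-$ and $j^+$ be the labels before and after $j$. For $i=o,a_0,b_0$ the list is read cyclically, and the vectors go once around the origin. For $i=c_0$ they lie in an open half-plane, and the list is not cyclic. In all cases consecutive vectors have a positive determinant. Let $z_j$ be the intersection of the boundary lines of $j$ and $j^+$, and let $v_j^\perp$ be $v_j$ turned counterclockwise by a right angle. Then
$$z_j-z_{j^-}=\frac{\Delta_j}{\det(v_{j^-},v_j)\det(v_j,v_{j^+})}\;v_j^\perp,$$
where
$$\Delta_j=H_{ij^-}\det(v_j,v_{j^+})-H_{ij}\det(v_{j^-},v_{j^+})+H_{ij^+}\det(v_{j^-},v_j).$$
All $\Delta_j$ in the table are positive. So the $z_j$ are the vertices of a convex polygon with nine sides, whose outer normals are the $v_j$. For $i=c_0$ the first and last sides are rays.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ten}]
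Truncate the three unbounded cross-sections far from their vertices. Then round off all corners of the ten polygons by small circular arcs. By Lemma~\ref{lem:facets}, this gives smooth cylinders $C_i\subset F_i$ that still meet every plane $n_{ij}\cdot x=H_{ij}$. Since $n_{ji}=-n_{ij}$ and $H_{ji}=-H_{ij}$, the cylinders $C_i$ and $C_j$ meet the same plane from opposite sides. They are not parallel, so they touch by Lemma~\ref{lem:intervals}.
\end{proof}

\section{An isotropic subspace}\label{sec:isotropic}

For the rest of the paper, fix $n$ pairwise touching circular cylinders in $\R^d$, with axes $\ell_i$ and radii $r_i$. Thus $\dist(\ell_i,\ell_j)=r_i+r_j$ for $i\ne j$. Put $m=d+1$ and lift the axes to the lines $L_i=\ell_i\times\{r_i\}$ in $\R^m$. Then
\begin{equation}\label{eq:lift}
\dist(L_i,L_j)^2=(r_i+r_j)^2+(r_i-r_j)^2=2r_i^2+2r_j^2\qquad(i\ne j).
\end{equation}
Write $L_i=p_i+\R u_i$ with $|u_i|=1$ and $p_i\perp u_i$. The last coordinate of every $x\in L_i$ is $x_m=r_i$.

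We use the standard dot products on matrices, tensor products, and exterior powers. They are extended bilinearly to complex arguments, and $\xi^2$ means $\xi\cdot\xi$. Let $\mathcal S$ be the space of real symmetric $m\times m$ matrices and $M=\binom{m+1}2$ its dimension. Put $\mathcal B=\R^m\otimes\Lambda^2\R^m$. We write the elements of $\mathcal S\oplus\mathcal B\oplus\mathcal S$ as $v=(A,B,G)$. To vectors $u,x\in\R^m$ we assign the element given by
$$A=uu^\T,\qquad B=u\otimes(u\wedge x),\qquad z^\T Gz=(z\wedge u\wedge x)^2-2x_m^2\,(z\wedge u)^2 .$$
All its entries are quadratic forms in $u$. So it equals $\Psi_x(uu^\T)$ for a linear map $\Psi_x$ on $\mathcal S$, whose coefficients are real polynomials of degree at most two in $x$.

Let $\iota_z$ be the contraction, $\iota_z(u\wedge x)=(z\cdot u)x-(z\cdot x)u$. Define a linear map $\gamma:\mathcal B\to\R^m$ by $\gamma(z\otimes w)=\iota_zw$, and a symmetric bilinear form by
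$$\beta(v,v')=A\cdot G'+A'\cdot G+2\,B\cdot B'-2\,\gamma(B)\cdot\gamma(B').$$

\begin{lemma}\label{lem:beta}
For all $u,x,u',x'\in\CC^m$,
$$\beta\big(\Psi_x(uu^\T),\Psi_{x'}(u'u'^\T)\big)=\big(u\wedge u'\wedge(x-x')\big)^2-2\,(x_m^2+x_m'^2)\,(u\wedge u')^2 .$$
\end{lemma}

\begin{proof}
Put $w=u\wedge x$ and $w'=u'\wedge x'$. Then $u\wedge u'\wedge(x-x')=-(u'\wedge w+u\wedge w')$. Square this and use $(u'\wedge w)\cdot(u\wedge w')=(u\cdot u')(w\cdot w')-\iota_uw\cdot\iota_{u'}w'$.
\end{proof}

Put $v_i=(A_i,B_i,G_i)=\Psi_x(u_iu_i^\T)$ for $x\in L_i$. This does not depend on the choice of $x$, and $\gamma(B_i)=p_i$. Let $U$ be the real span of the $v_i$, and $U_\CC$ their complex span. If $L_i$ and $L_j$ are not parallel, their squared distance is $(u_i\wedge u_j\wedge(p_i-p_j))^2/(u_i\wedge u_j)^2$. So $\beta(v_i,v_j)=0$ by \eqref{eq:lift} and Lemma~\ref{lem:beta}. If they are parallel or equal, both terms in the lemma vanish. Hence
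\begin{equation}\label{eq:isotropic}
\beta(v,v')=0\qquad\text{for all }v,v'\in U_\CC .
\end{equation}

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For the members with a given direction, the points $p_i$ are affinely independent. There are at most $m$ such members.
\item There is a linear map $\Theta:\mathcal S\oplus\R^m\to\mathcal B$ with $B_i=\Theta(A_i,p_i)$ for all $i$. Moreover, $\dim U\le2M+m$.
\item Let $x\in L_i$. If $v=\Psi_x(A)$ lies in $U_\CC$ and $\tr A=1$, then $v=v_i$.
\item Let $x\in\CC^m$ and $\operatorname{Re}(x_m^2)>0$. If $v=\Psi_x(A)$ lies in $U_\CC$, and $A$ has rank one and trace one, then $A$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For parallel members, $|p_i-p_j|=\dist(L_i,L_j)$. If $\sum c_i=0$, then \eqref{eq:lift} gives $|\sum c_ip_i|^2=-\frac12\sum_{i\ne j}c_ic_j|p_i-p_j|^2=2\sum c_i^2r_i^2$. So the points are affinely independent. They lie in a hyperplane of $\R^m$.

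(b) Let $v\in U$ have $A=0$ and $\gamma(B)=0$. Then $0=\beta(v,v)=2B\cdot B$, so $B=0$. Hence on $U$ the component $B$ is a linear function of $(A,\gamma(B))$. Let $\Theta$ be any linear extension of this function. The triple $(A,\gamma(B),G)$ determines $v\in U$, which bounds the dimension.

(c) The matrices $uu^\T$ span $\mathcal S$. So Lemma~\ref{lem:beta} with $x'=x$ gives
$$\beta\big(\Psi_x(A),\Psi_x(A)\big)=4r_i^2\,\big(A\cdot A-(\tr A)^2\big)\qquad\text{for all }A\in\mathcal S.$$
By \eqref{eq:isotropic}, a real $A$ with $\Psi_x(A)\in U$ and $\tr A=0$ is zero. For $A$ as in the statement, apply this to the real and imaginary parts of $A-A_i$.

(d) Write $A=uu^\T$ with $u\in\CC^m$ and $u\cdot u=1$. Put $\omega=\operatorname{Re}u\wedge\operatorname{Im}u$. The conjugate $\bar v=\Psi_{\bar x}(\bar u\bar u^\T)$ also lies in $U_\CC$. By \eqref{eq:isotropic} and Lemma~\ref{lem:beta},
$$0=\beta(v,\bar v)=16\,(\omega\wedge\operatorname{Im}x)^2+16\operatorname{Re}(x_m^2)\,\omega^2 .$$
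Both terms are nonnegative, so $\omega=0$. Thus $A$ is a complex multiple of a real matrix. Its trace is one, so it is real.
\end{proof}

\section{Four parameters}\label{sec:count}

For $B\in\mathcal B$ and $\lambda\in\R^m$ define an $m\times m$ matrix $B[\lambda]$, linear in $B$, by $(z\otimes w)[\lambda]=(\iota_\lambda w)\,z^\T$. Then
\begin{equation}\label{eq:B}
B_i[\lambda]=(\lambda\cdot u_i)\,p_iu_i^\T-(\lambda\cdot p_i)\,A_i .
\end{equation}
Choose $e\in\R^m$ so that the numbers $\tau_i=(e\cdot u_i)^2$ are different for non-parallel members. Put $\rho_i=e\cdot p_i$.

\begin{lemma}\label{lem:P}
There is a real polynomial $P(\lambda,t,\tau,\rho)$ in $\lambda\in\R^m$ and three scalar variables with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is homogeneous of degree $M$ in $(\lambda,t)$ and has degree at most $m$ in $(\tau,\rho)$.
\item The coefficient of $t^M$ is a monic polynomial $f(\tau)$ of degree $m$.
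\item $P(\lambda,\lambda\cdot p_i,\tau_i,\rho_i)=0$ for all $i$ and all $\lambda\perp u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the determinant of the endomorphism
$$(A,p)\longmapsto\Big(tA+\sym\big(\Theta(A,p)[\lambda]\big),\ \ \tau p-\rho Ae-\Theta(A,p)[e]\,e\Big)$$
of $\mathcal S\oplus\R^m$, where $\sym$ denotes the symmetric part. The first $M$ rows of its matrix are linear in $(\lambda,t)$. The last $m$ rows are affine in $(\tau,\rho)$. This gives (a). For $\lambda=0$ and $t=1$ the matrix is block triangular, so $f$ is the characteristic polynomial of $p\mapsto\Theta(0,p)[e]\,e$. This gives (b). By \eqref{eq:B}, we have $B_i[\lambda]=-(\lambda\cdot p_i)A_i$ for $\lambda\perp u_i$, and $B_i[e]\,e=\tau_ip_i-\rho_iA_ie$. So $(A_i,p_i)$ is a nonzero vector in the kernel at the point in (c).
\end{proof}

Call a member \emph{regular} if $f(\tau_i)\ne0$. By Lemma~\ref{lem:U}(a) and the choice of $e$, all but at most $m^2$ members are regular. For a regular member and $\lambda\perp u_i$, the polynomial $P(\lambda,\cdot\,,\tau_i,\rho_i)$ has degree $M$ and has the root $\lambda\cdot p_i$. Let $k_i\in\{1,\dots,M\}$ be the smallest multiplicity of this root as $\lambda$ ranges over $u_i^\perp$. It is attained outside a proper algebraic subset of $u_i^\perp$. Fix a generic real affine line $\lambda(s)=\lambda^0+s\lambda^1$. For every regular member it meets $u_i^\perp$ at a point $\lambda(s_i)$ where the multiplicity is $k_i$.

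The four parameters are $y=(s,t,\tau,\rho)\in\CC^4$. We regard $P$ and its partial derivatives as functions of $y$ by substituting $\lambda=\lambda(s)$ after differentiating. For $1\le k\le M$ put
$$W_k=\{y:\ P=\partial_tP=\dots=\partial_t^{k-1}P=0,\ \ \partial_t^kP\ne0\},\qquad
\xi_k(y)=-\frac{\nabla_\lambda\,\partial_t^{k-1}P}{\partial_t^kP}\in\CC^m .$$
For a regular member, the real point $y_i=(s_i,\lambda(s_i)\cdot p_i,\tau_i,\rho_i)$ lies in $W_{k_i}$.

\begin{lemma}\label{lem:point}
For every regular member, $\xi_{k_i}(y_i)\in L_i$.
\end{lemma}

\begin{proof}
Put $Q=\partial_t^{k_i-1}P$. By the definition of $k_i$, we have $Q(\lambda,\lambda\cdot p_i,\tau_i,\rho_i)=0$ for all $\lambda\in u_i^\perp$. Differentiating within $u_i^\perp$ shows that $\nabla_\lambda Q+(\partial_tQ)\,p_i$ is a multiple of $u_i$ at these points. Divide by $\partial_tQ$, which is nonzero at $y_i$.
\end{proof}

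The \emph{degree} of a locally closed subset of a complex affine or projective space is the sum of the degrees of the closures of its irreducible components. Passing to an open subset does not increase it. We use three standard facts about an irreducible variety $X$ of dimension $j$. The first is a form of B\'ezout's inequality \cite[Proposition~2.3]{HS80}. For the others see \cite[Lectures~18 and~19]{Har92}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The common zeros in $X$ of any family of polynomials of degree at most $q$ form a set of degree at most $q^j\deg X$.
\item\label{D2} In the Segre embedding, $X\times\PP^N$ has degree $\binom{N+j}j\deg X$.
\item\label{D3} The variety $X$ spans a space of dimension at most $\deg X+j-1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\nu(y)$ be the vector of all monomials of degree at most $2M$ in $(s,t)$ and at most $2m$ in $(\tau,\rho)$. We measure degrees in $\CC^4$ through the embedding $\nu$. Its image is an open part of a product of two Veronese surfaces, and has degree
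$$\delta=6\,(2M)^2(2m)^2=O(d^6).$$
The equations of $W_k$ are linear in $\nu(y)$. So $\deg W_k\le\delta$ by \ref{D1}, and likewise $\deg\{P=0\}\le\delta$. By Lemma~\ref{lem:P}(b), the set $\{P=0\}$ has dimension three. A three-dimensional component of $W_k$ is open and dense in a component of $\{P=0\}$, and the $W_k$ are disjoint. Hence the three-dimensional components of all the $W_k$ together have degree at most $\delta$. The other components together have degree at most $M\delta$.

Let $E=\{v\in U_\CC:\tr A=1\}$. This is an affine space of dimension $N<2M+m$. We measure degrees in $\CC^4\times E$ through the Segre embedding $(y,v)\mapsto\nu(y)\otimes v$. The coordinates of $v$ are linear functions in this embedding. Put
$$Z_k=\{(y,v)\in W_k\times E:\ v=\Psi_{\xi_k(y)}(A)\},$$
where $A$ is the first component of $v$. After multiplication by $(\partial_t^kP)^2$, the equation is linear in $\nu(y)\otimes v$. By \ref{D2} and \ref{D1},
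$$\sum_k\deg Z_k\ \le\ T:=\delta\binom{N+3}3+M\delta\binom{N+2}2=O(d^{12}).$$

Consider a regular member. By Lemma~\ref{lem:point}, the point $z_i=(y_i,v_i)$ lies in $Z_{k_i}$. By Lemma~\ref{lem:U}(c), it is the only point of $Z_{k_i}$ over $y_i$. Choose an irreducible component $X_i$ of $Z_{k_i}$ through $z_i$. The projection $X_i\to W_{k_i}$ has a fibre that is a single point, so $\dim X_i\le3$. The condition that $A$ has rank one is given by quadratic equations. Let $Y_i$ be an irreducible component through $z_i$ of the set that they cut out in $X_i$. By \ref{D1}, the distinct sets among the $Y_i$ have total degree at most $8T$.

We claim that $A$ is constant on $Y_i$. At $z_i$ the last coordinate of $\xi_{k_i}(y)$ is $r_i>0$. By Lemma~\ref{lem:U}(d), the entries of $A$ are real on a Euclidean neighbourhood of $z_i$ in $Y_i$. By the open mapping theorem they are constant near a smooth point of this neighbourhood. Since $Y_i$ is irreducible, the claim follows.

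So the members with $Y_i=Y$, for a given $Y$, are parallel. Their points $p_i=\gamma(B_i)$ are affinely independent by Lemma~\ref{lem:U}(a). Hence their points $z_i\in Y$ are affinely independent in the embedding. By \ref{D3} there are at most $\deg Y+3\le4\deg Y$ of them. Summing over $Y$ and adding the members that are not regular gives
\[n\le32\,T+m^2=O(d^{12}).\qedhere\]
\end{proof}

\end{document}
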